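\documentclass[11pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amsfonts,amssymb,amsthm,mathrsfs}

\newtheorem{thm}{Theorem}
\newtheorem{rem}[thm]{Remark}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}

\title{{\bf Green functions of killed random walks \\ related to SU(3): an elementary proof}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Raschel found the asymptotics, in every direction, of the Green functions of the
driftless small-step walks killed at the boundary of the quarter plane that have a
positive harmonic polynomial of degree three. We give a short, self-contained proof
of his theorem, based on the logarithmic growth of the potential kernel and on one
gambler's ruin inequality. The proof gives a simple formula for the constant and
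allows the starting point to move.
\end{abstract}

\noindent\textit{Keywords: killed random walks, Green functions, Martin compactification,
method of images.}

\smallskip

\noindent\textit{AMS Subject Classification: primary 60G50, 31C35; secondary 60J45.}

\section{Introduction and main results}
\label{Intro}

Martin's theory describes the non-negative harmonic functions of a transient Markov
chain through its \emph{Green functions} $G(w,z)$, the expected numbers of visits to $z$
from $w$. One fixes a state $w_{1}$ and adds to the state space all the limits of the
kernels $G(\cdot,z)/G(w_{1},z)$ as $z\to\infty$. The result is the \emph{Martin
compactification}, see~\cite{Dy}. To identify it, one has to follow the Green functions
along every sequence of states going to infinity.

For \emph{homogeneous} random walks on $\mathbb{Z}^{d}$ this is classical~\cite{NS,Sp}.
For walks with \emph{non-zero drift} killed at the boundary of a cone, we refer
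to~\cite{Co} for Weyl chambers and to~\cite{IL} for the quarter plane.

\medskip

We are concerned with \emph{zero drift}. Biane~\cite{Bi} obtained the asymptotics of the
Green functions, in the interior directions, for a walk in the Weyl chamber of the dual
of SU(3). Raschel~\cite{Ra} reached all directions, for a whole family of walks
containing Biane's. His proof extends the analytic method of~\cite{FIM}: he uniformizes
an algebraic curve, computes a group of automorphisms, continues two generating
functions meromorphically, and applies steepest descent to a contour integral. Later,
Duraj, Raschel, Tarrago and Wachtel~\cite{DRTW} treated centered walks in general convex
cones, using the local limit theorems of Denisov and Wachtel~\cite{DW} and a strong
coupling with Brownian motion. Our purpose is to prove Raschel's theorem without any of
these tools.

\medskip

Consider a walk on $\mathbb{Z}_{+}^{2}$ which is killed on the axes and which, from any
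other point, jumps to the eight nearest neighbors with fixed probabilities
$p_{k,l}\geq 0$ and with zero drift. Given $\alpha>0$ and $\beta\in\mathbb{R}$, we say as
in~\cite{Ra} that it belongs to $\mathscr{P}_{\alpha,\beta}$ if
\begin{equation*}
     V(i,j)=ij(i+\alpha j+\beta)
\end{equation*}
is harmonic, that is, if $\sum_{k,l}p_{k,l}V(i+k,j+l)=V(i,j)$ for $i,j\geq 1$. Biane's walk,
$p_{1,0}=p_{-1,1}=p_{0,-1}=1/3$, belongs to $\mathscr{P}_{1,0}$.

We write $G_{i,j}^{i_{0},j_{0}}$ for the expected number of visits to $(i,j)$ from
$(i_{0},j_{0})$, where $i,j,i_{0},j_{0}\geq 1$. Let $\sigma^{2}=\sum_{k,l}l^{2}p_{k,l}$, let
$\Lambda$ be the subgroup of $\mathbb{Z}^{2}$ generated by the possible jumps, and let $m$
be its index. By Remark~\ref{walks} below, $\Lambda=\mathbb{Z}^{2}$ and $m=1$ for all our
walks except one, which we call the \emph{diagonal walk}.

\begin{thm}
\label{main}
For every walk of $\mathscr{P}_{\alpha,\beta}$,
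\begin{equation}
\label{asymptotic}
     G_{i,j}^{i_{0},j_{0}}\sim C\,i_{0}j_{0}(i_{0}+\alpha j_{0}+\beta)\,
     \frac{ij(i+\alpha j)}{[i^{2}+\alpha ij+\alpha^{2}j^{2}]^{3}},
     \qquad C=\frac{9\sqrt{3}\,m\alpha}{\pi\sigma^{2}},
\end{equation}
as $(i+j)/(i_{0}+j_{0})\to\infty$ with $(i-i_{0},j-j_{0})\in\Lambda$.
\end{thm}

There is no condition on $j/i$; in particular, $i$ or $j$ may stay bounded. Fixing
$(i_{0},j_{0})$ gives Theorem~1 of~\cite{Ra}. The diagonal walk is not singled out there,
but it preserves the parity of $i+j$, so for that walk the restriction to $\Lambda$ is
necessary.

By~\eqref{asymptotic}, the Martin kernels have the single limit $V/V(w_{1})$. We thus
recover the first corollary of~\cite{Ra}.

\begin{cor}
For a walk of $\mathscr{P}_{\alpha,\beta}$, the Martin compactification adds exactly one
point to the state space (to each parity class, for the diagonal walk).
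\end{cor}

The probabilities of being killed at $(i,0)$ and at $(0,j)$ are
$h_{i}^{i_{0},j_{0}}=\sum_{k}p_{k,-1}G_{i-k,1}^{i_{0},j_{0}}$ and
$\widetilde{h}_{j}^{i_{0},j_{0}}=\sum_{l}p_{-1,l}G_{1,j-l}^{i_{0},j_{0}}$. The zero drift
and~\eqref{moments} below give $\sum_{k}p_{k,-1}=\sigma^{2}/2$ and
$\sum_{l}p_{-1,l}=\alpha^{2}\sigma^{2}/2$, so the second corollary of~\cite{Ra} takes the
following form.

\begin{cor}
For a walk of $\mathscr{P}_{\alpha,\beta}$ other than the diagonal one, as $i\to\infty$ and
$j\to\infty$ respectively,
\begin{equation*}
     h_{i}^{i_{0},j_{0}}\sim\frac{9\sqrt{3}\,\alpha}{2\pi}\,\frac{V(i_{0},j_{0})}{i^{4}},
     \qquad
     \widetilde{h}_{j}^{i_{0},j_{0}}\sim\frac{9\sqrt{3}}{2\pi\alpha^{2}}\,
     \frac{V(i_{0},j_{0})}{j^{4}}.
\end{equation*}
\end{cor}

The proof of Theorem~\ref{main} goes as follows. A linear map makes the walk isotropic and
turns the quarter plane into a wedge of angle $\pi/3$. The walk need not be invariant under
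the reflections of this wedge, but the method of images still gives $G(w,z)$ up to an
additive error $o(1)$ (Section~\ref{Images}). This looks far too rough, since for fixed
$w$ the quantity to be found is of order between $|z|^{-4}$ and $|z|^{-3}$. However, the
difference between the two sides of~\eqref{asymptotic} vanishes on the boundary in both
variables, and away from the pole it is harmonic in $w$ and nearly so in $z$. Comparison
with $V$ then gains the factor $|z|^{-3}$, and a gambler's ruin inequality gains the
remaining factor near the axes (Section~\ref{Proof}).

The tools are classical, and we prove what we need of them. Lemma~\ref{potential} is a weak
form of known results on the potential kernel~\cite{Sp,FU}. Comparing discrete and
continuous Green functions through this kernel and the maximum principle is standard, see
\textit{e.g.}~\cite{LL,CS,JK}. Chelkak and Smirnov~\cite{CS} also use a ruin estimate to
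carry convergence from the interior up to a straight boundary. The link between harmonic
polynomials and wedges of angle $\pi/n$ is studied in general in~\cite{HR,DEW}. Our
contribution is the argument of Section~\ref{Proof}, which shows that these rough estimates
already imply~\eqref{asymptotic}.

\medskip

We end this introduction with the three facts about $\mathscr{P}_{\alpha,\beta}$ that we
shall use.

\begin{rem}
\label{walks}
\normalfont
(a) \emph{Covariance.} Put $\mu_{p,q}=\sum_{k,l}k^{p}l^{q}p_{k,l}$. As the drift is zero,
$\sum_{k,l}p_{k,l}V(i+k,j+l)-V(i,j)$ equals
\begin{equation*}
     (2\mu_{1,1}+\alpha\mu_{0,2})\,i+(\mu_{2,0}+2\alpha\mu_{1,1})\,j
     +\mu_{2,1}+\alpha\mu_{1,2}+\beta\mu_{1,1}.
\end{equation*}
The coefficients of $i$ and $j$ must vanish, whence
\begin{equation}
\label{moments}
     \mu_{2,0}=\alpha^{2}\sigma^{2},\qquad \mu_{1,1}=-\alpha\sigma^{2}/2,\qquad
     \mu_{0,2}=\sigma^{2}.
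\end{equation}
Since the walk does move, $\sigma>0$.

(b) \emph{Lattice.} By~\eqref{moments}, both coordinates move. So if a horizontal or
vertical jump is possible, then $\Lambda=\mathbb{Z}^{2}$. Otherwise the zero drift
and~\eqref{moments} force $p_{1,1}=p_{-1,-1}=1/8$ and $p_{1,-1}=p_{-1,1}=3/8$. This is the
diagonal walk; it belongs to $\mathscr{P}_{1,0}$ and has $m=2$. In all cases
$2\mathbb{Z}^{2}\subset\Lambda$.

(c) \emph{Positivity.} We have $V(i,j)>0$ for $i,j\geq 1$. Indeed, $k+l$ has mean zero and
variance $(\alpha^{2}-\alpha+1)\sigma^{2}>0$, so some possible jump has $k+l>0$, and hence
$k,l\geq 0$. Off the axes, $V$ tends to $+\infty$ at infinity. If $V\leq 0$ somewhere off the
axes, its minimum over $\mathbb{Z}_{+}^{2}$ would therefore be attained at some $(i,j)$ with
$i,j\geq 1$. By harmonicity it would also be attained at $(i+nk,j+nl)$ for all $n\geq 0$,
which is impossible.
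\end{rem}

\section{Approximate expression of the Green functions}
\label{Images}

The goal of this section is Proposition~\ref{approximation}, which compares the Green
functions with that of a continuous wedge. We first change coordinates and prove two lemmas.

Let $\imath^{2}=-1$. We identify $(i,j)\in\mathbb{R}^{2}$ with the complex number
$z=i+\alpha j e^{\imath\pi/3}$; lengths, areas and scalar products are from now on those of
$\mathbb{C}$. The open quarter plane becomes $K=\{z\neq 0:0<\arg z<\pi/3\}$, and
\begin{equation}
\label{dictionary}
     |z|^{2}=i^{2}+\alpha ij+\alpha^{2}j^{2},\qquad
     \im z^{3}=\kappa\, ij(i+\alpha j),\qquad \kappa=3\sqrt{3}\,\alpha/2.
\end{equation}
For $z\in K$, let $d(z)$ be the distance from $z$ to $\partial K$. Then $d(z)\leq|z|/2$, and
the identity $\sin 3t=3\sin t-4\sin^{3}t$ gives
\begin{equation}
\label{distance}
     \im z^{3}=d(z)\big[3|z|^{2}-4d(z)^{2}\big]\geq 2d(z)|z|^{2}.
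\end{equation}

Denote the walk by $(Z_{n})$ and a generic jump by $\xi$, so that $|\xi|\leq b:=1+\alpha$.
By~\eqref{moments} and the relation $1-e^{\imath\pi/3}+e^{2\imath\pi/3}=0$,
\begin{equation}
\label{isotropy}
     \mathbb{E}[\xi]=\mathbb{E}[\xi^{2}]=0,\qquad
     \mathbb{E}[|\xi|^{2}]=2s^{2},\quad\text{where } s^{2}=3\alpha^{2}\sigma^{2}/4.
\end{equation}
In other words, $\xi$ is centered and has variance $s^{2}$ in every direction.

Fix a coset $\Gamma$ of $\Lambda$ in $\mathbb{Z}^{2}$ (thus $\Gamma=\mathbb{Z}^{2}$, except for
the diagonal walk), and set $E=\Gamma\cap K$, $\partial E=\Gamma\cap\partial K$ and
$\overline{E}=E\cup\partial E$. A jump $\pm\xi$ from $E$ lands in $\overline{E}$. Define
\begin{equation*}
     Lu(z)=\mathbb{E}[u(z+\xi)]-u(z),\qquad L^{*}u(z)=\mathbb{E}[u(z-\xi)]-u(z).
\end{equation*}
We write $G(w,z)$ for the Green function from $w$ to $z$, with the value $0$ if $w$ or $z$ is
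in $\partial E$. The coordinate $j$ performs a possibly lazy simple symmetric walk, so killing
occurs almost surely, and $G(w,z)\leq G(z,z)<\infty$. Conditioning on the first and on the last
jump gives
\begin{equation}
\label{Poisson}
     LG(\cdot,z)=-\mathbf{1}_{\{z\}},\qquad L^{*}G(w,\cdot)=-\mathbf{1}_{\{w\}}
     \qquad\text{on }E.
\end{equation}

\begin{lem}[Gambler's ruin]
\label{ruin}
Let $u:\overline{E}\to\mathbb{R}$ vanish on $\partial E$. For $z\in E$ and $r\geq b$,
\begin{equation*}
     |u(z)|\leq d(z)\bigg[\frac{8}{r}\max_{|y-z|\leq 2r}|u(y)|
     +\frac{4r}{s^{2}}\max_{|y-z|\leq r}|Lu(y)|\bigg],
\end{equation*}
the maxima being over $y\in E$. The same holds with $L^{*}$ in place of $L$.
\end{lem}

\begin{proof}
Start the walk at $z$, and let $T$ be its exit time from the finite set
$\{y\in E:|y-z|<r\}$. Then $\mathbb{E}[T]<\infty$, $|Z_{T}-z|\leq 2r$, and optional stopping
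gives, for any function $v$,
\begin{equation}
\label{stopping}
     \mathbb{E}[v(Z_{T})]=v(z)+\mathbb{E}\Big[\sum_{n<T}Lv(Z_{n})\Big].
\end{equation}
Put $d=d(z)$, and let $\lambda$ be the linear form of norm one that is positive on $K$ and
vanishes on a side nearest to $z$, so that $\lambda(z)=d$. Taking $v=\lambda$ shows that the
non-negative variable $\lambda(Z_{T})$ has mean $d$, so $\mathbb{E}[|\lambda(Z_{T})-d|]\leq 2d$.
Taking $v=(\lambda-d)^{2}$ and then $v=|\cdot-z|^{2}$, we get
\begin{gather*}
     s^{2}\,\mathbb{E}[T]=\mathbb{E}[(\lambda(Z_{T})-d)^{2}]\leq 2r\cdot 2d,\\
     r^{2}\,\mathbb{P}[Z_{T}\notin\partial E]\leq\mathbb{E}[|Z_{T}-z|^{2}]
     =2s^{2}\,\mathbb{E}[T]\leq 8rd.
\end{gather*}
It remains to take $v=u$. The proof applies to $L^{*}$ as well, since $-\xi$ also
satisfies~\eqref{isotropy}.
\end{proof}

\begin{lem}[Potential kernel]
\label{potential}
There is a function $a:\Lambda\to\mathbb{R}$ such that $La=\mathbf{1}_{\{0\}}$ and
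$a(x)=c\ln|x|+o(1)$ as $|x|\to\infty$, where $c=2m/(\sqrt{3}\,\pi\alpha\sigma^{2})$.
\end{lem}

\begin{proof}
Let $\Pi$ be a closed fundamental parallelogram, centered at $0$, of the dual lattice
$\{\theta:\langle\theta,\Lambda\rangle\subset 2\pi\mathbb{Z}\}$. A cell of $\Lambda$ has area
$m\alpha\sqrt{3}/2$, so $\Pi$ has area $|\Pi|=8\pi^{2}/(\sqrt{3}\,m\alpha)$. Let
$\varphi(\theta)=\mathbb{E}[e^{\imath\langle\theta,\xi\rangle}]$. As the jumps generate
$\Lambda$, the only zero of $1-\varphi$ in $\Pi$ is $0$, and by~\eqref{isotropy},
$1-\varphi(\theta)=s^{2}|\theta|^{2}/2+O(|\theta|^{3})$. Hence
\begin{equation*}
     a_{0}(x)=\frac{1}{|\Pi|}\int_{\Pi}
     \frac{1-e^{\imath\langle\theta,x\rangle}}{1-\varphi(\theta)}\,\mathrm{d}\theta
\end{equation*}
converges absolutely. It is real (change $\theta$ into $-\theta$), and for $x\in\Lambda$ we have
$La_{0}(x)=|\Pi|^{-1}\int_{\Pi}e^{\imath\langle\theta,x\rangle}\mathrm{d}\theta
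=\mathbf{1}_{\{0\}}(x)$.

The difference between $\mathbf{1}_{\Pi}/(1-\varphi)$ and
$2e^{-|\theta|^{2}}/(s^{2}|\theta|^{2})$ is $O(1/|\theta|)$ at $0$, and so is integrable on the
plane. By the Riemann--Lebesgue lemma, $a_{0}(x)=2I(x)/(s^{2}|\Pi|)+\text{const}+o(1)$, where
\begin{equation*}
     I(x)=\int_{\mathbb{R}^{2}}\big(1-e^{\imath\langle\theta,x\rangle}\big)
     \frac{e^{-|\theta|^{2}}}{|\theta|^{2}}\,\mathrm{d}\theta .
\end{equation*}
Writing $e^{-|\theta|^{2}}/|\theta|^{2}=\int_{1}^{\infty}e^{-t|\theta|^{2}}\mathrm{d}t$ and
computing the Gaussian integrals, we find
\begin{align*}
     I(x)=\pi\int_{1}^{\infty}\big(1-e^{-|x|^{2}/(4t)}\big)\frac{\mathrm{d}t}{t}
     &=\pi\int_{0}^{|x|^{2}/4}\big(1-e^{-t}\big)\frac{\mathrm{d}t}{t}\\
     &=2\pi\ln|x|+\text{const}+o(1).
\end{align*}
Since $4\pi/(s^{2}|\Pi|)=c$, we obtain $a$ by subtracting a constant from $a_{0}$.
\end{proof}

Up to normalization, the continuous Green function of $K$ is
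\begin{equation*}
     g(w,z)=c\ln\left|\frac{w^{3}-\overline{z}^{3}}{w^{3}-z^{3}}\right|.
\end{equation*}
It vanishes for $w\in\partial K$, where $w^{3}$ is real, and it tends to $0$ as $w\to\infty$.

\begin{prop}
\label{approximation}
There is a bounded function $\eta$ on $E$, with $\eta(z)\to 0$ as $d(z)\to\infty$, such that
\begin{equation*}
     |G(w,z)-g(w,z)|\leq\eta(z)\qquad\text{for all } w,z\in E\text{ with }|w-z|\geq d(z).
\end{equation*}
\end{prop}

\begin{proof}
Fix $z\in E$. We have $g(w,z)=c\sum_{\zeta}\sgn(\zeta)\ln|w-\zeta|$, where $\zeta$ runs over the
cube roots of $\overline{z}^{3}$, with sign $+1$, and those of $z^{3}$, with sign $-1$. These six
points form the orbit of $z$ under the group generated by the reflections in the sides of $K$.
The open disc of radius $d(z)$ around $z$ lies in $K$, so its five other images miss
$\overline{K}$. Thus the points $\zeta\neq z$ are at distance at least $d(z)$ from $\overline{K}$.

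We now move these points to the lattice. Each $\zeta\neq z$ has a negative coordinate, $i$ or
$j$. As $2\mathbb{Z}^{2}\subset\Lambda$, we can lower each of its coordinates by less than $2$ so
as to reach a point $\zeta'\in\Gamma$. Then $\zeta'\notin E$ and $|\zeta'-\zeta|\leq 2b$. Put
$z'=z$ and
\begin{equation*}
     \Phi(w)=\sum_{\zeta}\sgn(\zeta)\,a(w-\zeta'),\qquad w\in\overline{E},
\end{equation*}
so that $L\Phi=-\mathbf{1}_{\{z\}}$ on $E$. By Lemma~\ref{potential}, the non-increasing function
\begin{equation*}
     \delta(t)=\sup\Big\{\big|a(x)-c\ln|y|\big| :
     x\in\Lambda,\ y\in\mathbb{C},\ |x-y|\leq 2b,\ |y|\geq t\Big\}
\end{equation*}
is finite for $t>0$ and tends to $0$ at infinity. Comparing term by term,
\begin{equation}
\label{six}
     |\Phi(w)-g(w,z)|\leq 6\delta(d(z))\qquad
     \text{for } w\in\overline{E},\ |w-z|\geq d(z).
\end{equation}
In particular $\Phi$ is bounded on $\overline{E}$, and $|\Phi|\leq 6\delta(d(z))$ on $\partial E$.
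By~\eqref{Poisson}, the bounded function $G(\cdot,z)-\Phi$ is harmonic on $E$. Optional stopping
at the killing time gives $|G(\cdot,z)-\Phi|\leq 6\delta(d(z))$ on $E$. In view of~\eqref{six} we
may take $\eta(z)=12\delta(d(z))$, which is bounded because $\inf_{E}d>0$.
\end{proof}

\section{Proof of Theorem~\ref{main}: asymptotics of the Green functions}
\label{Proof}

\paragraph{Beginning of the proof.}
Below, $A$ denotes a constant that may change from line to line. Like the constants implied by
$O(\cdot)$, it depends only on the walk. Set
\begin{equation*}
     U=\kappa V,\qquad f(z)=\frac{\im z^{3}}{|z|^{6}}=-\im z^{-3},\qquad f(0)=0.
\end{equation*}
For $y=(i,j)\in E$ we have $U(y)=[1+\beta/(i+\alpha j)]\im y^{3}$ and $i+\alpha j\geq|y|$.
With~\eqref{distance}, this gives
\begin{equation}
\label{U}
     |U(y)-\im y^{3}|\leq|\beta||y|^{2},\qquad\text{and}\qquad
     U(y)\geq d(y)|y|^{2}\ \text{ if }|y|\geq 2|\beta|.
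\end{equation}
Since $2c\kappa^{2}=C$, it follows from~\eqref{dictionary} that the right-hand side
of~\eqref{asymptotic} is $2cU(w)f(z)$, where $w=(i_{0},j_{0})$ and $z=(i,j)$. We therefore study
the error
\begin{equation*}
     D(w,z)=G(w,z)-2c\,U(w)f(z),
\end{equation*}
which vanishes if $w$ or $z$ is in $\partial E$, and its normalized size
\begin{equation*}
     R(w,z)=|z|^{3}\,|D(w,z)|/U(w),\qquad w,z\in E.
\end{equation*}
We must show that $D(w,z)=o(U(w)f(z))$ as $|z|/|w|\to\infty$. Note that $|z|\to\infty$ in this
limit, since $|w|\geq 1$.

\paragraph{Estimate in the starting point.}
Fix $\epsilon\in(0,1/8]$ and put $r=\epsilon|z|$. Let $|z|/|w|$ be so large that
$r>\max\{|w|,b,2|\beta|\}$. If $y\in E$ and $|y|\leq 4r$, then $|y/z|\leq 4\epsilon\leq 1/2$, so that
\begin{equation*}
     g(y,z)=c\ln\left|\frac{1-y^{3}/\overline{z}^{3}}{1-y^{3}/z^{3}}\right|
     =2c\,(\im y^{3})f(z)+O(\epsilon^{6}).
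\end{equation*}
Moreover $|y-z|\geq|z|/2\geq d(z)$. Hence $D(\cdot,z)$ is harmonic at every such $y$, and by
Proposition~\ref{approximation} and~\eqref{U},
\begin{equation*}
     |D(y,z)|\leq M:=A\big[\epsilon^{6}+\eta(z)+1/|z|\big].
\end{equation*}
Apply Lemma~\ref{ruin} to $D(\cdot,z)$, with radius $r$, at a point $y\in E$ with
$r\leq|y|\leq 2r$. Using~\eqref{U} again, we get
\begin{equation*}
     |D(y,z)|\leq 8M\,d(y)/r\leq 8M\,U(y)/r^{3}.
\end{equation*}
The two functions $8MU/r^{3}\pm D(\cdot,z)$ are harmonic on the finite set $\{y\in E:|y|<r\}$. The
walk leaves this set either at a point $y$ as above, where they are non-negative, or on
$\partial E$, where they vanish. By~\eqref{stopping} they are non-negative at $w$, that is,
\begin{equation*}
     R(w,z)\leq\frac{8M}{\epsilon^{3}}
     \leq A\bigg[\epsilon^{3}+\frac{\eta(z)+1/|z|}{\epsilon^{3}}\bigg].
\end{equation*}
Taking first $\epsilon=1/8$, and then $\epsilon$ arbitrarily small, we obtain
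\begin{align}
     &R(w,z)\leq A&&\text{for } |z|/|w| \text{ large enough},\label{bounded}\\
     &R(w,z)\to 0&&\text{as } |z|/|w|\to\infty\text{ and }d(z)\to\infty.\label{interior}
\end{align}

\paragraph{Estimate in the end point.}
For large $|y|$,
\begin{equation*}
     (y-\xi)^{-3}=y^{-3}+3\xi y^{-4}+6\xi^{2}y^{-5}+O(|y|^{-6}),
\end{equation*}
so~\eqref{isotropy} gives $L^{*}f(y)=O(|y|^{-6})$. Let $|z|/|w|$ be large. By~\eqref{Poisson}, the
function $u=D(w,\cdot)$ then satisfies $|L^{*}u(y)|\leq A\,U(w)|z|^{-6}$ for all $y\in E$ with
$|y|\geq|z|/2$. Lemma~\ref{ruin} for $L^{*}$, applied at $z$ with radius $|z|/4$, yields
\begin{equation}
\label{boundary}
     |D(w,z)|\leq A\,U(w)\,\frac{d(z)}{|z|^{4}}
     \bigg[\sup_{y\in E,\ |y|\geq|z|/2}R(w,y)+\frac{1}{|z|}\bigg].
\end{equation}

\paragraph{Conclusion.}
Let $|z|/|w|\to\infty$. By~\eqref{bounded}, the bracket in~\eqref{boundary} stays bounded, so
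$R(w,z)\leq A\,d(z)/|z|$. Thus $R(w,z)\to 0$ in the region $d(z)\leq|z|^{1/2}$.
By~\eqref{interior}, the same is true in the region $d(z)>|z|^{1/2}$. Therefore $R(w,z)\to 0$ as
$|z|/|w|\to\infty$, with no further condition on $z$.

It follows that the bracket in~\eqref{boundary} in fact tends to $0$. Since
$d(z)/|z|^{4}\leq f(z)/2$ by~\eqref{distance}, we conclude that $D(w,z)=o(U(w)f(z))$. There are at
most two cosets $\Gamma$, so Theorem~\ref{main} is proved.\qed

\paragraph{A few words about the method.}
The hypothesis on $V$ was used in two ways: it fixes the covariance, hence the angle $\pi/3$, and
it provides an exactly harmonic comparison function near the corner. Small steps ensure that
neither the walk nor its reversal jumps over the boundary, which is why $D$ has zero boundary values
in both variables. The description of $\mathscr{P}_{\alpha,\beta}$ in terms of the $p_{k,l}$ and the
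finiteness of the group of the walk, both essential in~\cite{Ra}, play no role. On the other hand,
the analytic approach of~\cite{Ra} also provides a contour integral for the Green functions, which
the present argument does not.

\end{document}
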